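\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\ve{\epsilon}
\def\R{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Construction of shock waves from blowup points of arbitrary finite order for 1-D $n\times n$ strictly hyperbolic conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We continue smooth solutions of 1-D $n\times n$ strictly hyperbolic conservation laws past a geometric blowup point at which the profile has a $C^{1/(2k+1)}$ cusp. The integer $k\ge1$ is arbitrary, and the solution need not be small or close to a simple wave. A shock of strength comparable to $(t-T)^{1/(2k)}$ issues from the blowup point. For $k=1$ it is the only shock, and for nondegenerate data of size $\ve$ we follow it for a time of order $1/\ve$ instead of order one. For $k\ge2$ it emits waves with unbounded gradient, which may break at once, so that shocks of other families start from the same point. Under an explicit nonvanishing condition on the flux we determine which families carry such shocks and find their strengths. The solution is unique among admissible solutions of small total variation. For a polytropic gas and $k\ge2$, a second shock appears if the adiabatic exponent is above $5/3$, and does not if it is below $5/3$.
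\end{abstract}

\noindent\textbf{Keywords:} hyperbolic conservation law, geometric blowup, degenerate pre-shock, shock construction, secondary shock

\section{Introduction}

A compressive wave in a genuinely nonlinear family steepens until its gradient becomes infinite. The theory of weak solutions continues it beyond that time, but does not say how many shocks leave the singular point or how fast they grow. This paper answers these questions at blowup points of finite order.

Consider the Cauchy problem
\begin{align}
&\p_tu+\p_xf(u)=0,\label{law}\\
&u(x,0)=\ve u_0(x),\qquad u_0\in C_0^\infty(\R;\R^n),\label{data}
\end{align}
where $n\ge2$, $f\in C^\infty$, and $\nabla f(u)$ has real eigenvalues $\lambda_1<\dots<\lambda_n$. Let $\ell_j,r_j$ be smooth left and right eigenvectors with $\ell_jr_m=\delta_{jm}$, and set
\[
\kappa_j=\nabla\lambda_j\cdot r_j,\qquad
\Gamma_{jlm}=(\lambda_l-\lambda_m)\,\ell_j\big((\nabla r_m)r_l-(\nabla r_l)r_m\big).
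\]
The $j$-th field is linearly degenerate if $\kappa_j\equiv0$. It is genuinely nonlinear if $\kappa_j\ne0$, and then we normalize $\kappa_j\equiv1$. The strength of a shock in such a field is $J=\lambda_j(u_-)-\lambda_j(u_+)$. Throughout, one fixed field $i$ is genuinely nonlinear.

By the work of John \cite{John}, Liu \cite{Liu} and H\"ormander \cite{Horm}, the lifespan $T_\ve$ of \eqref{law}--\eqref{data} is governed by the functions $N_j(x)=\kappa_j(0)\ell_j(0)u_0'(x)$. The $i$-th family breaks first when
\begin{equation}\label{first}
\min_xN_i(x)<\min_{j\ne i}\min_xN_j(x).
\end{equation}
The data are called \emph{nondegenerate} if, in addition, $N_i$ attains its minimum at a single point and $N_i''>0$ there. The geometric mechanism of the blowup is described by Alinhac \cite{A}, and a full expansion at a nondegenerate blowup point is given by Anderson, Chaturvedi and Graham \cite{ACG}.

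A shock issuing from a nondegenerate blowup point was constructed for the $p$-system in \cite{Leb,CD,Kong}, for $3\times3$ systems in \cite{CXY}, and for the Euler equations with symmetry in \cite{Yin,CL,BDSV}. Ding and Yin \cite{DY} did this for general $n\times n$ systems with small nondegenerate data, on an interval $[T_\ve,T_\ve+\delta_0]$. Yin and W.~Zhu \cite{YZ2} then treated nondegenerate simple waves with large gradient, for which they also obtained a $C^2$ shock curve and uniqueness in a weighted class. Chen, Wang and Xie \cite{CWX} recently treated a system with rotation, again for nondegenerate data. Degenerate blowup points are well understood for scalar laws, by Yin and L.~Zhu \cite{YZ1} and by Cao, Chen and Yang \cite{CCY}. Neal, Shkoller and Vicol \cite{NSV} showed that $C^{1/(2k+1)}$ cusps of every order form in the 1-D Euler equations. We know of no construction of the solution beyond such a cusp for general systems.

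The degenerate problem differs from the scalar one for the following reason. A shock of strength $J$ emits waves of size $J^3$ into the other families. If $J\approx(t-T)^{1/(2k)}$, their gradient is of size $(t-T)^{3/(2k)-1}$, which is bounded only for $k=1$. For $k\ge2$ a compressive emitted wave therefore breaks immediately. An expansive one does not, but ahead of it runs a weaker wave, produced by the interaction of the $i$-th family with faster emitted waves. This precursor also has unbounded gradient and may break. So the splitting into one bad and $n-1$ good components used in \cite{DY,YZ2} is not available.

We now state the hypotheses. For an integer $k\ge1$ and $a>0$ put
\[
\beta=\frac1{2k+1},\qquad H_i(z)=-a\beta|z|^{\beta-1}.
\]
A continuous function $U$, of class $C^1$ away from $x_*$, is a \emph{pre-shock of order $k$} at $x_*$ if the functions $w_j^0(z)=(\ell_j(U)U')(x_*+z)$ satisfy
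\begin{equation}\label{pre}
|w_i^0-H_i|\le C_0\big(1+|H_i|^{1-\frac1{2k}}\big),\qquad |w_j^0|\le C_0\quad(j\ne i)
\end{equation}
for $0<|z|\le1/C_0$, with $0<a\le C_0$, and if each $w_j^0$, $j\ne i$, extends continuously to $z=0$. Theorem \ref{T:form} shows that blowup of finite order produces such profiles.

Let $u_*=U(x_*)$. For $j\ne i$ define, at $u_*$,
\begin{equation}\label{cd}
\mu_j=\lambda_j-\lambda_i,\qquad c_j=\frac{\ell_j(\nabla r_i)r_i}{12\mu_j},\qquad
d_j=\sum_{l:\ \mu_l/\mu_j>1}\frac{\Gamma_{jil}\,c_l}{|\mu_l|^{1-\beta}|\mu_l-\mu_j|^{\beta}} .
\end{equation}
For $k\ge2$, we say that \emph{condition $(A_k)$ holds at $u_*$} if every field $j\ne i$ is, near $u_*$, of one of the following types:
\begin{itemize}
\item[(L)] linearly degenerate;
\item[(R)] genuinely nonlinear, $c_j<0$, and either $j\in\{1,n\}$ or $d_j>0$;
\item[(S1)] genuinely nonlinear and $c_j>0$;
\item[(S2)] genuinely nonlinear, $c_j<0$ and $d_j<0$.
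\end{itemize}
If every field is genuinely nonlinear or linearly degenerate, this only excludes the vanishing of finitely many of the numbers \eqref{cd}.

A weak solution is called \emph{admissible} if it is continuous in time with values in $L^1$ (after subtracting a constant state), has sufficiently small total variation, and satisfies Liu's condition at its jumps. Weak Lax shocks of genuinely nonlinear fields satisfy that condition. Our main results are the following.

\begin{theorem}\label{T:main}
Let $U$ be a pre-shock of order $k\ge1$ at $x_*$. If $k\ge2$, assume $(A_k)$ at $u_*$. Then \eqref{law} has a weak solution with $u(\cdot,T)=U$ in a neighbourhood of $(x_*,T)$ in $\{t\ge T\}$. It is $C^1$ away from $n$ curves $x=\phi_j(t)$ of class $C^1$, with $\phi_j(T)=x_*$ and $\phi_j'(T)=\lambda_j(u_*)$. With $s=t-T$ and $z=x-x_*-\lambda_i(u_*)s$, the following hold as $(z,s)\to0$.
\begin{itemize}
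\item[(i)] The curve $\phi_i$ is a Lax $i$-shock of strength $(2+o(1))a^{1+\frac1{2k}}s^{\frac1{2k}}$, and
\begin{equation}\label{est}
\phi_i(t)=x_*+\lambda_i(u_*)s+O\big(s^{1+\frac1k}\big),\qquad
u=u_*+O\Big(\big(s^{2k+1}+z^{2k}\big)^{\frac1{2k(2k+1)}}\Big).
\end{equation}
\item[(ii)] If $k=1$, then $u$ is $C^1$ away from $\phi_i$. The neighbourhood and the constants in \eqref{est} depend only on $C_0$ and $f$, locally uniformly in $u_*$.
\item[(iii)] Let $k\ge2$ and $j\ne i$. For types {\rm(S1)} and {\rm(S2)}, $\phi_j$ is a Lax $j$-shock, of strength
\[
(C_j+o(1))\,s^{\frac3{2k-3}}\qquad\text{and}\qquad(C_j+o(1))\,s^{\frac{8k+3}{4k^2-6k-3}}
\]
respectively, where $C_j>0$ is given by \eqref{ref}. For types {\rm(R)} and {\rm(L)}, $\phi_j$ is a $j$-characteristic across which $u$ is continuous. For type {\rm(R)}, $u$ is locally Lipschitz across it. For type {\rm(L)}, between $\phi_i$ and $\phi_j$,
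\[
\ell_j(u)\p_xu=(B_j+o(1))\,|x-\phi_j(t)|^{\frac3{2k}-1},
\]
where $B_j$, given by \eqref{BE}, is a negative multiple of $c_j$.
\item[(iv)] If $U$ is smoothly cut off away from $x_*$, so that $U-u_*$ has compact support and small total variation, then near $(x_*,T)$ every admissible solution with these data coincides with $u$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T:small}
Assume \eqref{first}, and let $\ve>0$ be small.
\begin{itemize}
\item[(i)] Suppose that $N_i-\min N_i$ vanishes to order at most $2\bar k$ at each of its zeros, and that $(A_k)$ holds at $u=0$ for $2\le k\le\bar k$. Then the solution of \eqref{law}--\eqref{data} is continuous up to $T_\ve$, and has there finitely many blowup points, each a pre-shock of order at most $\bar k$. For a positive time beyond $T_\ve$ it has a unique admissible continuation, which has the structure of Theorem \ref{T:main} at each of these points and is $C^1$ elsewhere.
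\item[(ii)] If the data are nondegenerate, there is one blowup point $(x_\ve,T_\ve)$. For $T_\ve<t\le T_\ve+\delta_0/\ve$ the continuation is $C^1$ away from a single $i$-shock $x=\phi(t)$. With $u_*=u(x_\ve,T_\ve)$, with $s,z$ as above, and for $s,|z|\le\delta_0/\ve$,
\[
|\phi(t)-x_\ve-\lambda_i(u_*)s|\le C\ve s^2,\qquad |u-u_*|\le C(\ve^3s^3+\ve^2z^2)^{\frac16}.
\]
The constants $\delta_0,C>0$ do not depend on $\ve$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{T:small}(ii) has the hypotheses of \cite[Theorem 1.1]{DY}. It extends the time interval from $\delta_0$ to $\delta_0/\ve$ and adds uniqueness. Part (i) replaces nondegeneracy by finite order of vanishing. Theorems \ref{T:main} and \ref{T:form} apply to solutions of any amplitude. The picture of a single shock can fail for $k\ge2$, even for arbitrarily small solutions of the Euler equations; see Theorem \ref{T:app}.
\end{remark}

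\begin{remark}
We do not treat blowup points of infinite order, or the cases where $(A_k)$ fails. In Theorem \ref{T:small}(i) the continuation time depends on $\ve$, since a degenerate minimum may split into several minima that break at nearby times.
\end{remark}

The plan is as follows. In \S2 we show that the solution is smooth in characteristic coordinates up to the blowup time. In \S3 we compute the leading profile of each family and show that the corresponding self-similar shocks are stable. In \S4 we start exact piecewise $C^1$ solutions from these profiles at a time $T+\delta$, and estimate them uniformly in $\delta$. In \S5 we let $\delta\to0$ and prove the theorems. Gas dynamics is discussed in \S6.

\section{Geometric blowup of finite order}

The tools of this section come from \cite{John,Horm}, and related regularity results are in \cite{A,DY,ACG,NSV}. We give proofs because we need all derivatives, uniformly in $\ve$ and without nondegeneracy.

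\subsection{Wave decomposition}

Put $w_j=\ell_j(u)\p_xu$. Then $\p_xu=\sum w_jr_j$ and $\p_tu=-\sum\lambda_jw_jr_j$. Equating the mixed derivatives gives
\begin{equation}\label{wave}
\p_tw_j+\p_x(\lambda_jw_j)=\sum_{l<m}\Gamma_{jlm}w_lw_m .
\end{equation}
For Lipschitz solutions this holds in distributions, since the left side is $\p_t(\ell_j\p_xu)-\p_x(\ell_j\p_tu)$.

Let $x=X_j(y,t)$ be the $j$-characteristic with label $y$, and let $y_j(x,t)$ be the label of the one through $(x,t)$. In this section $X_j(y,0)=y$. Set $K_j=\p_yX_j$ and $h_j=K_jw_j$. Along a $j$-characteristic,
\begin{gather}
\dot K_j=\kappa_jh_j+b_jK_j,\qquad \dot h_j=\tilde b_jh_j+Q_jK_j,\label{Kh}\\
\dot w_j=-\kappa_jw_j^2+(\tilde b_j-b_j)w_j+Q_j,\qquad Q_j=\sum_{l<m,\ l,m\ne j}\Gamma_{jlm}w_lw_m,\label{ric}
\end{gather}
where $b_j,\tilde b_j$ are linear forms in $(w_l)_{l\ne j}$ with coefficients smooth in $u$. Along the same curve $\dot y_l=(\lambda_j-\lambda_l)/K_l$. Hence, for $l\ne j$, the label $y_l$ is monotone and
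\begin{equation}\label{trans}
|w_l|\,dt\le C|h_l|\,|dy_l| .
\end{equation}

\begin{lemma}\label{L:small}
Assume \eqref{first} and put $\tau_0=-1/\min N_i$. Then $\ve T_\ve=\tau_0+O(\ve)$, and for $t<T_\ve$,
\begin{equation}\label{Ksmall}
K_j=1+\ve tN_j(y)+O(\ve),\qquad h_j=\ve\,\ell_j(0)u_0'(y)+O(\ve^2).
\end{equation}
The following are $O(\ve)$: $u$, its total variation, $w_j$ for $j\ne i$, and $\int|w_l|\,dt$ along any $j$-characteristic with $j\ne l$.
\end{lemma}

\begin{proof}
Let $I$ be a bounded interval containing the support of $u_0$. For $t<\min(T_\ve,2\tau_0/\ve)$ assume that $|u|\le\ve^{1/2}$, $K_j\le M$ and $|h_j|\le M\ve$. For $y\notin I$ assume also $K_j\ge\frac12$ and $|h_j|\le M^2\ve^2$.

Since $h_l=0$ for $|y|\ge C/\ve$, we have $\int|h_l|\,dy\le C_M\ve$. This bounds $u$, its variation and, by \eqref{trans}, the transversal integrals. The strips $\{y_j\in I\}$ are disjoint after a time $t_0$ independent of $\ve$ and $M$. Before $t_0$ the local theory gives $|w_l|\le C\ve$. After $t_0$, one factor of each product in $Q_j$ is at most $2M^2\ve^2$. So $\int|Q_j|\,dt\le C\ve^2+C_M\ve^3$, and \eqref{Kh} gives
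\[
|h_j-h_j(y,0)|\le C_M\ve|h_j(y,0)|+CM\ve^2,\qquad |K_j-1-\ve tN_j|\le C_M\ve .
\]
For $M$ large and $\ve$ small this improves the assumptions. The $K_j$ are positive while the solution is smooth, and it stays smooth while they are bounded below. Hence $\ve T_\ve=\tau_0+O(\ve)$. By \eqref{first}, $K_j\ge c>0$ for $j\ne i$, so that $w_j=O(\ve)$.
\end{proof}

\subsection{Smoothness up to the blowup time}

\begin{theorem}\label{T:form}
Let $u$ be a smooth solution of \eqref{law} on $\R\times[0,T)$, with values in a compact set of states and with $\p_xu(\cdot,0)$ compactly supported. Assume one of the following:
\begin{itemize}
\item[(a)] $u$ extends continuously to $t=T$, and $w_j$ is bounded for $j\ne i$;
\item[(b)] $u$ is the solution of Lemma \ref{L:small} and $T=T_\ve$.
\end{itemize}
In case (a) put $\ve=1$. Then, as functions of $(y_i,t)$, the quantities $K_i$, $h_i/\ve$, $u/\ve$ and $w_j/\ve$ $(j\ne i)$ are bounded together with all their derivatives, uniformly in $\ve$. If $K_i(\cdot,T)$ has a zero of finite order at $y_*$, then the order is an even number $2k$, and $u(\cdot,T)$ is a pre-shock of order $k$ at $X_i(y_*,T)$.
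\end{theorem}

\begin{proof}
Write $y,K,h$ for $y_i,K_i,h_i$, and use $(y,t)$ as coordinates. By \eqref{Kh}, the pair $(K,h/\ve)$ solves a linear system with coefficients $O(\ve)$ on a time interval of length $O(1/\ve)$. So it is bounded, and has a nonzero limit as $t\to T$. Where $K(y,T)=0$ we have $h(y,T)=\lim\p_tK\le0$, and therefore $h(y,T)<0$.

\step{Step 1. Transversal integrals of $w_i$.} We claim that, for any $\theta>0$, one can divide $[0,T)$ into a bounded number of intervals on each of which $\int(|w_i|+\ve)\,dt\le\theta$ along all $j$-characteristics, $j\ne i$. In case (b) this follows from Lemma \ref{L:small} for small $\ve$.

In case (a), suppose $X_i(y',T)=X_i(y'',T)$ with $y'<y''$. Then $K(\cdot,T)=0$ a.e.\ on $[y',y'']$. So the limits of $\lambda_i(u)$ along the two characteristics differ by $\int_{y'}^{y''}h\,dy<0$, contrary to continuity. Thus $X_i(\cdot,T)$ is injective and $y_i(x,t)$ is uniformly continuous. The claim now follows from \eqref{trans}.

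\step{Step 2. Time derivatives.} Give $\p_t^sw_j$ $(j\ne i)$ the weight $s+1$. Let $[m]$ stand for a polynomial in these quantities which is homogeneous of weight $m$, with coefficients smooth in $u$. With $Z_j=\p_y+K(\lambda_j-\lambda_i)^{-1}\p_t$ we have
\begin{equation}\label{blow}
\begin{gathered}
\p_tu=[1],\qquad \p_tK=h+K[1],\qquad \p_th=h[1]+K[2],\\
\p_yu=h[0]+K[1],\qquad Z_jw_j=h[1]+K[2].
\end{gathered}
\end{equation}
Since $\p_tZ_j-Z_j\p_t=(h[0]+K[1])\p_t$, induction gives $Z_j\p_t^mw_j=h[m+1]+K[m+2]$. That is, the derivative of $\p_t^mw_j$ along a $j$-characteristic has the form $w_i[m+1]+[m+2]$.

Suppose the time derivatives of order below $m$ are $O(\ve)$. Let $G(t)$ be the supremum of $|\p_t^mw_j|$, $j\ne i$, up to time $t$. Then this derivative is at most $C(|w_i|+\ve)(G+\ve)$. By Step 1 with $C\theta=\frac12$, the quantity $G+\ve$ at most doubles on each interval. Hence $G=O(\ve)$. The time derivatives of $u,K,h$ are then bounded as claimed by \eqref{blow}.

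\step{Step 3. The remaining derivatives.} Suppose the bounds hold for all derivatives containing fewer than $N$ factors $\p_y$. The second line of \eqref{blow} gives them for $\p_y^N\p_t^m$ of $u$ and $w_j$. Differentiating the linear system for $(K,h/\ve)$ and using Gronwall's inequality then gives them for $K$ and $h$.

Finally, a zero of finite order of $K(\cdot,T)\ge0$ has even order $2k$. Near it, $z=x-x_*=b(y-y_*)^{2k+1}(1+O(y-y_*))$ with $b>0$. Therefore
\[
w_i=h/K=-a\beta|z|^{\beta-1}\big(1+O(|z|^\beta)\big),\qquad a=-h(y_*,T)\,b^{-\beta}>0 .
\]
This is \eqref{pre}, because $(\beta-1)(1-\frac1{2k})=2\beta-1$.
\end{proof}

\section{The leading waves near the blowup point}

In \S\S3--5 we take $(x_*,T)=(0,0)$, $u_*=0$ and, after a Galilean change of variables, $\lambda_i(0)=\mu_i=0$. Put
\[
\alpha=\min\Big(1,\frac3{2k}\Big),\qquad\gamma=\alpha+\beta,\qquad J_0=2a^{1+\frac1{2k}} .
\]
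For $k\ge2$ we have $\beta<\alpha<\gamma<1$.

\subsection{The differentiated Rankine--Hugoniot conditions}

At a Lax $l$-shock, a family $j>l$ is incoming on the left and outgoing on the right. For $j<l$ the sides are reversed.

\begin{lemma}\label{L:RH}
Consider a weak shock of a genuinely nonlinear field $l$, with strength $J>0$ and speed $\sigma$. Put $V_0=|w_l^+|+|w_l^-|$ and $V_1=\sum_{m\ne l}|w_m^{\rm in}|$. The Rankine--Hugoniot conditions, differentiated along the shock, determine $\dot J$ and the outgoing waves as linear functions of $w_l^\pm$ and the $w_m^{\rm in}$. The coefficients are continuous in $u_\pm$, and
\begin{align}
\dot J&=-\tfrac12J(w_l^++w_l^-)+O(J^2V_0+JV_1),\label{RH1}\\
w_j^{\rm out}&=w_j^{\rm in}+\frac{3c_{jl}}{2|\lambda_j-\lambda_l|}J^3(w_l^++w_l^-)+O(J^4V_0+JV_1).\label{RH2}
\end{align}
Here $c_{jl}=\ell_j(\nabla r_l)r_l/(12(\lambda_j-\lambda_l))$, and the coefficients displayed are evaluated at $u_-$. If the label $y_j$ is continued across the shock, then $K_j^{\rm out}=(1+O(J))K_j^{\rm in}$.
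\end{lemma}

\begin{proof}
Let $\mathcal R=\exp(-Jr_l)u_-$ be the point on the integral curve of $r_l$. By Lax's theorem on the Hugoniot curve \cite[Chapter VIII]{Daf},
\[
u_+=\mathcal R+J^3e(u_-,J),\qquad \sigma-\lambda_l(u_\pm)=\pm\tfrac12J+O(J^2),
\]
with $e$ smooth. Apply $\ell_j(u_-)$, $j\ne l$, to the identity
\[
f(\mathcal R)-f(u_-)-\sigma(\mathcal R-u_-)=\int_0^{-J}\big(\lambda_l(u_-)+\tau-\sigma\big)\,r_l(\exp(\tau r_l)u_-)\,d\tau .
\]
The result is $-\frac1{12}J^3\ell_j(\nabla r_l)r_l+O(J^4)$. The Rankine--Hugoniot conditions therefore give $\ell_je=c_{jl}+O(J)$.

Along the shock, $\dot u_\pm=\sum_mz_m^\pm r_m(u_\pm)$ with $z_m^\pm=(\sigma-\lambda_m(u_\pm))w_m^\pm$. We differentiate the formula for $u_+$, using that the flow of $r_l$ preserves $r_l$. With $Z=\sum_{m\ne l}|z_m^-|$ this gives
\begin{align*}
z_l^+-z_l^-&=-\dot J+O(J^2|\dot J|+J^3|z_l^-|+JZ),\\
z_j^+-z_j^-&=3c_{jl}J^2\dot J+O(J^3|\dot J|+J^3|z_l^-|+JZ).
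\end{align*}
As a linear system for $\dot J$ and the $z_j^{\rm out}$, this has the matrix $\operatorname{diag}(\pm1)+O(J)$. Solving it yields \eqref{RH1} and \eqref{RH2}. The last claim holds because the derivative $(\sigma-\lambda_j)/K_j$ of $y_j$ along the shock is the same on both sides.
\end{proof}

\subsection{Emitted waves and precursors}

Let $k\ge2$ and $j\ne i$. Call a $j$-label $y$ \emph{inner} if $\mu_jy<0$ and \emph{outer} if $\mu_jy>0$. Only characteristics with inner labels cross the $i$-shock. With $\mathrm B$ the Beta function, set
\begin{equation}\label{BE}
B_j=-\alpha J_0^3|\mu_j|^{-\alpha}c_j,\qquad E_j=a\alpha\beta J_0^3\,\mathrm B(\alpha,1-\gamma)\,|\mu_j|^{-\alpha}d_j .
\end{equation}
Define $H_j(y)=B_j|y|^{\alpha-1}$ for inner $y$ and $H_j(y)=E_j|y|^{\gamma-1}$ for outer $y$.

The model for the emitted $l$-wave is $W_l(x,t)=B_l|x-\mu_lt|^{\alpha-1}$ for $0<x/\mu_l<t$, and $W_l=0$ elsewhere. The model for the precursor is, for outer $y$,
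\begin{equation}\label{G}
\sum_{l\ne i,j}\Gamma_{jil}(0)\int_0^tH_i(y+\mu_js)W_l(y+\mu_js,s)\,ds=|y|^{\gamma-1}G_j\Big(\mu_j+\frac yt\Big).
\end{equation}
By homogeneity this defines a continuous function $G_j$ on a half-line, which vanishes outside $[\mu_1,\mu_n]$. Only the indices with $\mu_l/\mu_j>1$ contribute. For $t=\infty$, the substitution $\tau=|\mu_l-\mu_j|s-|y|$ turns the $l$-th integral into
\[
-\frac{a\beta B_l}{|\mu_l-\mu_j|^{\beta}}\int_0^\infty(|\mu_ly|+|\mu_j|\tau)^{\beta-1}\tau^{\alpha-1}d\tau
=-\frac{a\beta B_l\,|\mu_ly|^{\gamma-1}}{|\mu_l-\mu_j|^{\beta}|\mu_j|^\alpha}\,\mathrm B(\alpha,1-\gamma).
\]
Hence $G_j$ tends to $E_j$ at $\mu_j$. We extend it by this constant to a uniformly continuous function on $\R$. For $j\in\{1,n\}$ we have $G_j\equiv0$. If $k=1$ we put $H_j=G_j=0$ for all $j\ne i$.

Errors will be measured by the weights $g_i=1+|H_i|$ and, for $j\ne i$,
\[
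g_j(y)=\begin{cases}
|y|^{\alpha-1},&k\ge2,\ y\text{ inner},\\
|y|^{\gamma-1},&k\ge2,\ y\text{ outer},\ 1<j<n,\\
1,&\text{otherwise}.
\end{cases}
\]
We also put $\hat K_j(y,t)=1+t|\kappa_jH_j(y)|$. Note that $\kappa_j$ is the constant $0$ or $1$ whenever $H_j\ne0$.

\subsection{Self-similar shocks and their stability}

Let $\mathcal S$ consist of $i$ and, when $k\ge2$, the fields of types (S1) and (S2). For $j\in\mathcal S$, the table specifies the \emph{active} sides of the $j$-shock. On them $H_j=-A|y|^{\nu-1}$. The other side, if any, is \emph{passive}. In each row $p=1/(1-\nu)$.
\[
\begin{array}{c|ccccc}
&\text{active sides}&\nu&A&1/\bar K&1/K\text{ on the passive side}\\\hline
j=i&\text{both}&\beta&a\beta&p&\\
\text{(S1)}&\text{inner}&\alpha&|B_j|&2p-1&1\\
\text{(S2)}&\text{outer}&\gamma&|E_j|&2p&0
\end{array}
\]
Let $\pm q^\pm(t)$ be the $j$-labels on the two sides of the shock. We will see that $J$ and the active $q^\pm$ approximately solve
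\begin{equation}\label{model}
\dot q^\pm=\frac J{2K^\pm},\qquad \frac{t\dot J}J=\frac12\Big(\frac1{K^+}+\frac1{K^-}\Big)-1 .
\end{equation}
Here $K=1-Atq^{\nu-1}$ on an active side, and $1/K$ has the tabulated value on a passive side. This system has the solution
\begin{equation}\label{ref}
\bar q(t)=\Big(\frac{At}{1-\bar K}\Big)^p,\qquad \bar J_j(t)=\frac{2p\bar K\bar q(t)}t=C_jt^{\frac\nu{1-\nu}},
\end{equation}
for which $K=\bar K$ on the active sides. In particular $\bar J_i=J_0t^{1/(2k)}$.

We define reference labels $\bar q_j^\pm$. They equal $\bar q$ on an active side, $t\bar J_j$ on the passive side of (S1), and $\bar J_j^{1/\alpha}$ on the passive side of (S2). All are $o(t)$. Let $Y$ be the vector formed by $\zeta=\ln(J/\bar J_j)$ and by $\xi^\pm=\ln(q^\pm/\bar q)$ for the active sides.

\begin{lemma}\label{L:ode}
System \eqref{model} has the form $t\dot Y=\mathcal F(Y)$. There are $\eta,C>0$, depending only on $k$, with the following properties. If $|Y|\le\eta$, then $1-Atq^{\nu-1}\ge\bar K/2$ on the active sides. If $Y(\delta)=0$, and if $|Y|\le\eta$ and $|t\dot Y-\mathcal F(Y)|\le\theta$ on $[\delta,t_1]$, then $|Y|\le C\theta$ there.
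\end{lemma}

\begin{proof}
On an active side $1/K=\Psi(\xi):=(1-(1-\bar K)e^{-\xi/p})^{-1}$. So
\[
t\dot\xi^\pm=p\bar Ke^{\zeta-\xi^\pm}\Psi(\xi^\pm)-p,\qquad t\dot\zeta=\tfrac12(1/K^++1/K^-)-p,
\]
and $\mathcal F(0)=0$ by the table. With $\psi=-\Psi'(0)>0$, the linearization is
\[
t\dot\xi^\pm=p\zeta-p(1+\bar K\psi)\xi^\pm,\qquad t\dot\zeta=-\tfrac\psi2\textstyle\sum\xi^\pm ,
\]
the sum being over the active sides. The system for $(\sum\xi^\pm,\zeta)$ has negative trace and positive determinant. When both sides are active, $\xi^+-\xi^-$ decays. Thus all eigenvalues have negative real part. Duhamel's formula in the variable $\ln t$ gives $\sup|Y|\le C(\theta+\sup|Y|^2)$, and it suffices to take $\eta$ small.
\end{proof}

\section{Approximate solutions with several shocks}

Fix $L>1+\max|\mu_j|$, and let $\Delta_R=\{0\le t\le R,\ |x|\le L(2R-t)\}$. For $0<\delta<R$ we construct an exact solution $u^\delta$ in $\Delta_R\cap\{t\ge\delta\}$, and usually drop the index $\delta$. The symbol $o(1)$ denotes a quantity that tends to zero as $R\to0$, uniformly in $\delta$ and in $\Delta_R$. We write $\asymp$ for comparability up to constants. When $k=1$, no estimate below uses a lower bound for $a$.

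\subsection{The data at time $\delta$}

The solution will have $n$ fronts $x=\phi_j(t)$, with $\phi_j(\delta)=\mu_j\delta$. The front $\phi_j$ is a $j$-shock if $j\in\mathcal S$, and a $j$-characteristic otherwise. For $j\notin\mathcal S$ put $\bar q_j^\pm(\delta)=\delta^2$. We assign labels at $t=\delta$ by
\begin{equation}\label{label}
x=\mu_j\delta+\int_{\pm\bar q_j^\pm(\delta)}^{y_j}\big(1+\delta\kappa_jH_j(y)\big)\,dy\qquad\text{for }\pm(x-\mu_j\delta)>0 .
\end{equation}
The integrand is $K_j(y,\delta)$. It is at least $\bar K$ on active sides, it is $1+o(1)$ on the passive side of (S1), and it is at least $1$ otherwise. Since $H_j$ is locally integrable, $y_j=x-\mu_j\delta+o(\delta)$.

At any time $t\ge\delta$, put $\bar h_i=0$ and, for $j\ne i$,
\[
\bar h_j=\begin{cases}
H_j(y_j)&\text{between $\phi_i$ and $\phi_j$},\\
|y_j|^{\gamma-1}G_j(x/t)&\text{where $y_j$ is outer},\\
0&\text{elsewhere}.
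\end{cases}
\]
At $t=\delta$ we prescribe $h_j=w_j^0(y_j)+\bar h_j$ and $w_j=h_j/K_j$. We recover $u(\cdot,\delta)$ from $\p_xu=\sum w_jr_j(u)$ and $u(0-,\delta)=0$, inserting at $\mu_j\delta$ a $j$-shock of strength $\bar J_j(\delta)$ for each $j\in\mathcal S$.

These data satisfy the relations \eqref{RH2} up to small errors. At the $i$-shock we have $\delta w_i^\pm=-\frac1{2k}+o(1)$ by \eqref{pre}, while $|y_j|=(1+o(1))|\mu_j|\delta$ and $K_j=1+o(1)$ for $j\ne i$. For $k\ge2$, the constant $B_j$ was chosen so that
\begin{equation}\label{match}
\frac{3c_j}{2|\mu_j|}\,\bar J_i(t)^3\Big(-\frac1{kt}\Big)=B_j(|\mu_j|t)^{\alpha-1}.
\end{equation}
So the error is $o(\delta^{\alpha-1})$. This is also true for $k=1$, where $\bar J_i(\delta)^3/\delta=o(1)$. At any other shock, $J=o(\delta^\alpha)$, $V_0\le C/\delta$ and $V_1\le C\delta^{\beta-1}$, so the error is $o(\delta^{\gamma-1})$. In every case the required correction $e_j$ of an outgoing $w_j$ is $o(g_j)$.

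Take $\chi\in C_0^\infty(\R)$ with $\chi(0)=0$ and $\chi'(0)=1$. On each side of a shock located at $x_0$, add to $u$ the function $\theta\chi((x-x_0)/\theta)\sum e_jr_j(u_\pm)$, where the sum is over the families outgoing on that side. This leaves the traces of $u$ and of the incoming waves unchanged, and makes the relations exact. For $\theta=\theta(\delta)$ small enough, the corrected data satisfy
\begin{equation}\label{init}
h_j=w_j^0(y_j)+\bar h_j+o(g_j)\qquad\text{at }t=\delta .
\end{equation}
Their variation on $|x|\le\varrho$ is at most $C(\varrho+\delta)^\beta$. As $\delta\to0$, $w_j(\cdot,\delta)\to w_j^0$ locally uniformly away from $0$, and hence in $L^1$. By Gronwall's inequality, $u^\delta(\cdot,\delta)\to U$ uniformly.

\subsection{Uniform estimates}

We use the classical theory of piecewise $C^1$ solutions \cite{LY} in the following form. Let the data be piecewise $C^1$, and let each break point be one of two kinds:
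\begin{itemize}
\item a weak Lax shock of a genuinely nonlinear field, at which the differentiated Rankine--Hugoniot conditions hold;
\item a point of continuity at which only one $w_j$ jumps.
\end{itemize}
Then a piecewise $C^1$ solution exists locally, with a shock or a $j$-characteristic issuing from each break point. It continues in the domain of determinacy as long as $u$ stays small, its one-sided derivatives stay bounded, the fronts stay apart, and the shock strengths stay bounded below.

Labels are carried along characteristics, also across the fronts of other families. A backward $j$-characteristic does not meet $\phi_j$, so $y_j$ is defined everywhere off $\phi_j$ and has the sign of $x-\phi_j(t)$.

\begin{lemma}\label{L:main}
There is $R>0$ such that, for all $0<\delta<R$, the solution exists in $\Delta_R\cap\{t\ge\delta\}$ and satisfies
\begin{gather}
h_j=w_j^0(y_j)+\bar h_j+o(g_j),\label{c1}\\
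K_j=1+t\kappa_jH_j(y_j)+o(\hat K_j)\asymp\hat K_j,\label{c2}\\
|u(x,t)-u(X_i(y_i,\delta),\delta)|\le Ct^\alpha .\label{c3}
\end{gather}
For $j\in\mathcal S$ we have $J_j=(1+o(1))\bar J_j$. Moreover $q_j^\pm=(1+o(1))\bar q_j^\pm$ on active sides, and $q_j^\pm\asymp\bar q_j^\pm$ on passive sides.
\end{lemma}

\subsection{Proof of Lemma \ref{L:main}}

Let $\mathcal O$ be the whole domain if $k=1$, and $\{x<\phi_1\}\cup\{x>\phi_n\}$ if $k\ge2$. We argue by continuity in time, assuming
\begin{equation}\label{boot}
\begin{gathered}
|u|\le MR^\beta,\qquad |h_j|\le Mg_j,\qquad M^{-1}\le K_j\le M(1+tg_j),\\
|w_j|\le M\ \text{ in $\mathcal O$, for $j\ne i$},\\
|Y_j|\le\eta,\qquad t|w_j^\pm|\le M,\qquad M^{-1}\le q_j^\pm/\bar q_j^\pm\le M\quad\text{on $\phi_j$, for $j\in\mathcal S$}.
\end{gathered}
\end{equation}
For $M$ large these hold strictly at $t=\delta$. We fix $M$ first and then take $R$ small. In this proof $O(\cdot)$ and $o(\cdot)$ may depend on $M$, whereas $C$, $c$ and $\asymp$ do not.

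\step{Step 1. Integrals and jumps along characteristics.} By \eqref{label} and \eqref{boot},
\begin{equation}\label{geo}
y_j=x-\mu_jt+o(t),\qquad \phi_j(t)=\mu_jt+o(t).
\end{equation}
Put $\rho=|x|+t$. At each point, all labels but at most one have modulus $\asymp\rho$. Consider the $j$-characteristic with label $y$. Along it $\rho\asymp|y|+t$, and it crosses each other front at most once, at a time $t\asymp|y|$.

Let $\beta_i=\beta$ and $\beta_l=\alpha$ for $l\ne i$, so that $g_l\le C|y_l|^{\beta_l-1}$. For distinct $j,l,m$ we have, along this characteristic,
\begin{equation}\label{int}
\int_\delta^t|w_l|\,ds=O(t^{\beta_l}),\qquad \int_{\varrho\le\rho\le2\varrho}|w_lw_m|\,ds=O(\varrho^{\beta_l+\beta_m-1}).
\end{equation}
The first bound follows from \eqref{trans}, since $y_l$ moves monotonically in an interval of length $Ct$. For the second, bound pointwise a factor whose label is $\asymp\varrho$, and integrate the other. Summation over dyadic $\varrho$ between $c|y|$ and $CR$ gives $\int s|Q_j|\,ds=o(1)$. For $k\ge2$ and $l,m\ne i$ it also gives
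\begin{equation}\label{int2}
\int|w_lw_m|\,ds=o(|y|^{\gamma-1}),\qquad \int|w_iw_l|\,ds=O(|y|^{\gamma-1})\quad(\text{the latter if }j\ne i),
\end{equation}
because $2\alpha>\gamma$ and $\gamma<1$. For $k=1$ the first of these integrals is $O(R)$.

By \eqref{int}, $\int(|b_j|+|\tilde b_j|)\,ds=o(1)$. So \eqref{Kh} and Lemma \ref{L:RH} give
\begin{equation}\label{Kint}
K_j(t)=(1+o(1))K_j(\delta)+\int_\delta^t(1+o(1))\kappa_jh_j\,ds=1+o(1)+O(tg_j).
\end{equation}
In particular $K_j=1+o(1)$ as long as $t=O(|y|)$. Inserting \eqref{Kint} into the equation for $h_j$, we obtain
\begin{equation}\label{hint}
h_j(t)=h_j(\delta)+\int_\delta^t(1+o(1))Q_j\,ds+\sum(\text{jumps of }h_j)+o(g_j).
\end{equation}
Jumps occur only at shocks. At an $l$-shock with $l\ne i$, we have $J_l=o(t^\alpha)$, $V_0=O(1/t)$ and $V_1=O(t^{\beta-1})$. By \eqref{RH2}, the jump of $h_j$ there is $o(|y|^{\gamma-1})$. At the $i$-shock $V_1=O(t^{\alpha-1})$, and the jump is
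\begin{equation}\label{jump}
\frac{3c_j}{2|\mu_j|}J_i^3(w_i^++w_i^-)+o(|y|^{\alpha-1}).
\end{equation}

\step{Step 2. The $i$-th family.} For $j=i$, Step 1 and \eqref{init} give \eqref{c1}. At time $t$ only labels with $|y|\ge q_i^\pm(t)$ are present, so $t|H_i|\le1-\bar K/2$ by Lemma \ref{L:ode}. Hence \eqref{pre} gives $t|w_i^0-H_i|\le Ct^{1/(2k)}$. Therefore $t|h_i(y,s)-H_i(y)|=o(1)$ for $s\le t$, and \eqref{Kint} gives \eqref{c2}.

On the $i$-shock it follows that $tw_i^\pm=1-1/K_i^\pm+o(1)$. Now use \eqref{RH1}, the bound $tV_1=o(1)$, and $\dot q^\pm=|\sigma-\lambda_i(u_\pm)|/K^\pm$. They give
\begin{equation}\label{pert}
\dot q^\pm=(1+o(1))\frac J{2K^\pm},\qquad\frac{t\dot J}J=\frac12\Big(\frac1{K^+}+\frac1{K^-}\Big)-1+o(1).
\end{equation}
Thus $t\dot Y_i=\mathcal F(Y_i)+o(1)$, and $Y_i=o(1)$ by Lemma \ref{L:ode}. In particular
\begin{equation}\label{prim}
J_i=(1+o(1))\bar J_i,\qquad tw_i^\pm=-\frac1{2k}+o(1).
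\end{equation}

\step{Step 3. The region $\mathcal O$.} Backward characteristics from $\mathcal O$ remain in $\mathcal O$. For $j\ne i$, the right side of \eqref{ric} is $O(1+|w_i|)$ there, and its integral is $o(1)$. If $k=1$, the jump of $w_j$ at the $i$-shock is $O(J_i^3/t+J_i)=o(1)$. Therefore
\begin{equation}\label{out}
w_j=w_j^0(y_j)+o(1)\quad\text{in }\mathcal O,\qquad j\ne i .
\end{equation}
The characteristics covered by the third case in the definition of $g_j$ lie in $\mathcal O$. For them, \eqref{out} and \eqref{Kint} give \eqref{c1} and \eqref{c2}. Steps 4--6 concern only $k\ge2$ and $j\ne i$.

\step{Step 4. Inner labels.} Here $g_j=|y|^{\alpha-1}$. By Step 1, the integral in \eqref{hint} and the jumps at shocks other than $\phi_i$ are $o(g_j)$. If the characteristic crosses $\phi_i$, it does so at $t=(1+o(1))|y/\mu_j|$. By \eqref{jump}, \eqref{prim} and \eqref{match}, $h_j$ then jumps by $H_j(y)+o(g_j)$, while $\bar h_j$ jumps by $H_j(y)$. This proves \eqref{c1}.

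\step{Step 5. Outer labels, $1<j<n$.} Here $g_j=|y|^{\gamma-1}$, and the characteristic does not meet $\phi_i$. By Step 1,
\begin{equation}\label{prec}
h_j(t)=h_j(\delta)+\sum_{l\ne i,j}\Gamma_{jil}(0)\int_\delta^tw_iw_l\,ds+o(g_j).
\end{equation}
Along the curve $|y+\mu_js|\asymp\rho$, so $w_i=(1+o(1))H_i(y+\mu_js)$ by Step 2. Fix a small $\theta>0$, and put $\bar y_l=y+(\mu_j-\mu_l)s$. Then $y_l=\bar y_l+o(s)$.

Where $|\bar y_l|\le\theta|y|$, we have $s\le C|y|$ and $|y_l|\le2\theta|y|$. By \eqref{trans}, this part contributes $O(\theta^\alpha g_j)$ to the integral in \eqref{prec}. It contributes at most the same amount to the integral in \eqref{G}.

On the rest of the curve $|\bar y_l|\ge c\theta\rho$. There $y_l=(1+o(1))\bar y_l$ and $K_l=1+o(1)$. We use Step 4 if $y_l$ is inner, and $|h_l|\le Mg_l=o(|y_l|^{\alpha-1})$ if it is outer. In both cases
\[
w_l=W_l(y+\mu_js,s)+o(\rho^{\alpha-1}).
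\]
The resulting error is $o(1)\int(|y|+s)^{\gamma-2}ds=o(g_j)$.

Since $\theta$ is arbitrary, \eqref{prec} and \eqref{G} give
\[
h_j(t)-h_j(\delta)=|y|^{\gamma-1}\big(G_j(\mu_j+y/t)-G_j(\mu_j+y/\delta)+o(1)\big).
\]
As $x/t=\mu_j+y/t+o(1)$ and $G_j$ is uniformly continuous, \eqref{c1} follows from \eqref{init}.

\step{Step 6. The functions $K_j$ and the secondary shocks.} For type (L), \eqref{Kint} gives $K_j=1+o(1)$. Now let $\kappa_j=1$. For each $\theta>0$ we have $|\bar h_j-H_j|\le\theta g_j$ when $s\ge C_\theta|y|$ and $R$ is small. Since $|y|g_j=o(1)$, \eqref{c1} and \eqref{Kint} yield
\begin{equation}\label{Kj}
K_j=1+tH_j+o(1+tg_j).
\end{equation}
This implies \eqref{c2}, because one of the following cases occurs.
\begin{itemize}
\item On an active side, $g_j\asymp|H_j|$ and $t|H_j|\le1-\bar K/2$.
\item On the passive side of (S1), \eqref{boot} gives $tg_j=O(t^{1-(1-\gamma)/(1-\alpha)})=o(1)$.
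\item On every other side, either $H_j>0$ and $H_j\asymp g_j$, or $H_j=0$ and $g_j=1$.
\end{itemize}

Let $j\in\mathcal S$. On $\phi_j$ we have $h_j=H_j+o(g_j)+O(1)$. Hence $tw_j^\pm=1-1/K_j^\pm+o(1)$, and \eqref{pert} follows as in Step 2. On the passive side of (S1), $1/K=1+o(1)$. On the passive side of (S2), \eqref{boot} and $\gamma>\alpha$ give
\[
\frac1K=O\Big(\frac{q^{1-\alpha}}t\Big)=O\Big(t^{\frac{\gamma(1-\alpha)}{\alpha(1-\gamma)}-1}\Big)=o(1).
\]
These are the tabulated values, so Lemma \ref{L:ode} gives $Y_j=o(1)$. For the passive label, \eqref{pert} now gives $\dot q\asymp\bar J_j$ in case (S1), and $\frac d{dt}q^\alpha\asymp\bar J_j/t$ in case (S2). Integrating from $t=\delta$, we find $q_j^\pm\asymp\bar q_j^\pm$.

\step{Step 7. Conclusion.} Along an $i$-characteristic, $|\dot u|\le C\sum_{l\ne i}|w_l|$, and the jumps of $u$ are $o(t^\alpha)$. By \eqref{int}, $u$ changes by $O(t^\alpha)$. Since $\alpha>\beta$, it follows that $|u|\le CR^\beta$.

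We have recovered every bound in \eqref{boot} with $M$ replaced by a constant independent of $M$, and $\eta$ replaced by $o(1)$. So \eqref{boot} persists when $M$ is large and $R$ is small, and \eqref{c3} holds once $M$ is fixed. For fixed $\delta$ the labels stay away from zero, so the derivatives of $u$ are bounded. The strengths are bounded below, and the fronts stay apart by \eqref{geo}. Hence the solution continues up to $t=R$. \qed

\section{Passage to the limit and proofs of Theorems \ref{T:main} and \ref{T:small}}

\subsection{Compactness}

By Lemma \ref{L:main}, the total variation of $u^\delta(\cdot,t)$ is at most $CR^\beta$, and $|w_j|\le Cg_j/\hat K_j$. For a field of type (L),
\begin{equation}\label{ld}
|y_j|=\delta^2+(1+o(1))|x-\phi_j(t)|,
\end{equation}
so $|w_j|\le C|x-\phi_j|^{\alpha-1}$. In all other cases $|w_j|\le C/t$. For $|x|\ge Lt$, all $w_j$ are $O(|x|^{\beta-1})$. The fronts are uniformly Lipschitz, and so is $y_j$ on each side of $\phi_j$.

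By the Arzel\`a--Ascoli theorem, along a sequence $\delta\to0$ the fronts and labels converge. Moreover $u^\delta$ converges locally uniformly away from the origin, up to the boundary of each sector cut out by the fronts. The limit $u$ is a weak solution with data $U$. For $j\in\mathcal S$, the front $\phi_j$ is a Lax shock. For $j\notin\mathcal S$, it is a characteristic across which $u$ is continuous. The speeds are continuous and tend to $\mu_j$, so $\phi_j\in C^1[0,R]$.

The functions $K_j=\p_yX_j$ and $h_j=\ell_j\p_y(u\circ X_j)$ converge weakly-$*$, locally off the fronts. So the conclusions of Lemma \ref{L:main} hold a.e.\ for $u$. They hold in every $\Delta_{R'}$ with $R'<R$, so each $o(1)$ tends to zero at the origin. From the definition of $\bar q_j^\pm$ we also obtain, on both sides of every shock,
\begin{equation}\label{qK}
q_j^\pm\hat K_j^\pm\asymp tJ_j .
\end{equation}

\subsection{Continuity of the derivatives}

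\begin{lemma}\label{L:C1}
For small $R$, the limit $u$ is $C^1$ away from the fronts. If $k=1$, it is $C^1$ away from $\phi_i$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Traces.} Where $u$ is Lipschitz, the characteristic flows are bi-Lipschitz and \eqref{wave} holds. Hence $w_l$ is defined on a.e.\ $l$-characteristic, satisfies \eqref{ric} there, and is uniformly Lipschitz along these curves. As a function of $(y_l,t)$, it belongs locally to $L^1(dy_l;C_t)$, and can be approximated in that norm by continuous functions.

On a curve transversal to the $l$-th field, $y_l$ is a bi-Lipschitz parameter. It follows that $w_l$ has a trace on every such curve, and that the trace varies continuously in $L^1(dt)$ in a continuous, uniformly transversal family of curves. By boundedness the same holds for products. This has two consequences. First, the coefficients $b_j,\tilde b_j,Q_j$ depend continuously in $L^1(dt)$ on the $j$-characteristic. Second, by translating a shock curve to either side, we see that the formula for $\dot u_\pm$, and hence Lemma \ref{L:RH}, holds a.e.\ on each shock.

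\step{Step 2. Propagation of oscillation.} Let $\omega_j(P)$ be the limit of the essential oscillation of $w_j$ over shrinking neighbourhoods of $P$, taken one-sided on shocks. Subtract the equations \eqref{ric} on two nearby characteristics, with solutions $w_j$ and $w_j'$. The difference solves a linear equation with coefficient $-\kappa_j(w_j+w_j')+\tilde b_j-b_j$. By Step 1, its source tends to zero in $L^1$ as both curves approach a given characteristic.

By \eqref{Kh} and \eqref{c2}, $\exp\int_{t_1}^{t_2}\kappa_jw_j\,dt\asymp\hat K_j(t_2)/\hat K_j(t_1)$, and this ratio is at least $1$. Hence, if $P_2$ follows $P_1$ on a $j$-characteristic within one sector,
\begin{equation}\label{osc}
(\hat K_j\omega_j)(P_2)\le C(\hat K_j\omega_j)(P_1).
\end{equation}

Suppose the characteristic crosses a front $\phi_l$ with $l\notin\mathcal S$. By \eqref{Kh} and \eqref{trans}, $K_j^\delta$ and $h_j^\delta$ vary by $O(\theta^\alpha)$ within a time $\theta$ of this crossing, uniformly in $\delta$ and in nearby labels. This bound passes to the weak limit. So $\omega_j$ has the same limit on both sides of the front.

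\step{Step 3. Crossing the shocks.} Let $\Omega$ be the supremum of $|y_j|\hat K_j\omega_j$ over all $j$ and all points not on a characteristic front. It is finite, since $|y|g_j\le C$. On an $l$-shock we have $t\omega_m^{\rm in}\le C\Omega$ for $m\ne l$, and $tJ_l\omega_l^\pm\le C\Omega$ by \eqref{qK}. The relations of Lemma \ref{L:RH} are linear with continuous coefficients, so
\[
t\omega_j^{\rm out}\le t\omega_j^{\rm in}+CJ_l\Omega .
\]
At such a crossing $|y_j|\hat K_j\asymp t$. A characteristic with $y\ne0$ starts with $\omega_j=0$, since $w_j^0$ is continuous at $y$, and it crosses at most $n-1$ fronts. Therefore $\Omega\le o(1)\Omega$, and $\Omega=0$.

If $k=1$, then $u$ is locally Lipschitz across each $\phi_j$, $j\ne i$. So \eqref{osc} also holds there, with two-sided oscillations. This shows that $w_l$ is continuous on $\phi_j$ for $l\ne j$. For $w_j$, apply \eqref{osc} along $\phi_j$ itself and let $P_1$ tend to the origin. Then $\omega_j(P_1)\to0$ by \eqref{out} and the continuity of $w_j^0$.
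\end{proof}

\subsection{Proofs of the main results}

\noindent\textbf{Proof of Theorem \ref{T:main}.} Existence and regularity have just been shown. The shock strengths follow from Lemma \ref{L:main} and \eqref{ref}, since
\[
\frac\beta{1-\beta}=\frac1{2k},\qquad\frac\alpha{1-\alpha}=\frac3{2k-3},\qquad\frac\gamma{1-\gamma}=\frac{8k+3}{4k^2-6k-3},
\]
the last two for $k\ge2$. The statement for type (R) follows from $|w_j|\le C/t$. The one for type (L) follows from \eqref{c1}, \eqref{c2} and \eqref{ld}.

We turn to \eqref{est}. Write $q^\pm=q_i^\pm=(1+o(1))(at)^{1+1/(2k)}$. Integrating \eqref{pre}, and using $t|H_i(q^\pm)|\asymp1$, we get
\[
\lambda_i(U(\pm q^\pm))=\mp a(q^\pm)^\beta+O(t^{1/k}).
\]
By \eqref{c3} and $\alpha\ge1/k$, the same formula gives the speed along the whole of each characteristic that reaches the shock at time $t$. By the mean value theorem, $at((q^+)^\beta-(q^-)^\beta)=b(t)(q^+-q^-)$ with $b(t)=\beta+o(1)$. Adding the positions of the two characteristics, and then their speeds, we find
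\[
2\phi_i=(1-b)(q^+-q^-)+O(t^{1+1/k}),\qquad 2t\phi_i'=-b(q^+-q^-)+O(t^{1+1/k}).
\]
In the second formula we used $2\phi_i'=\lambda_i(u_+)+\lambda_i(u_-)+O(J_i^2)$. Thus $\phi_i'=-\frac b{1-b}\frac{\phi_i}t+O(t^{1/k})$. Hence $\frac d{dt}|\phi_i|\le Ct^{1/k}$, which gives the first estimate.

Since $K_i\ge c$, it follows that $|y_i|\le C(|x|+t^{1+1/(2k)})$. Then \eqref{c3} gives
\[
|u|\le C(|y_i|^\beta+t^\alpha)\le C\big(|x|^\beta+t^{1/(2k)}\big),
\]
which is the second estimate. For $k=1$, the profile entered the estimates only through $C_0$. This completes (i)--(iii).

For (iv), join $u$ to the classical solution that exists for a short time away from $x_*$. The two agree on their overlap, by uniqueness of $C^1$ solutions in a domain of determinacy. The result has small total variation, and its only jumps are weak Lax shocks of genuinely nonlinear fields. So it is admissible.

Bianchini and Bressan \cite{BB} constructed, for every strictly hyperbolic system, a semigroup whose domain contains all $L^1$ functions of sufficiently small total variation. By Bressan and De Lellis \cite[Theorem 1.1]{BD}, every $L^1$-continuous weak solution with values in that domain, whose shocks satisfy Liu's condition, is a trajectory of the semigroup. Hence admissible solutions are determined by their data. \qed

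\medskip\noindent\textbf{Proof of Theorem \ref{T:small}.} By \eqref{Ksmall}, Theorem \ref{T:form} and interpolation, $K_i(\cdot,T_\ve)\to1+\tau_0N_i$ uniformly with all derivatives. The zeros of $K_i(\cdot,T_\ve)$ therefore lie near the finitely many minimum points of $N_i$. Near a minimum of order $2k_0$ we have $\p_y^{2k_0}K_i\ge c$, so there are at most $2k_0$ zeros, counted with multiplicity.

Consequently $X_i(\cdot,T_\ve)$ is injective, and $u$ is continuous up to $T_\ve$. By Theorem \ref{T:form}, each blowup point is a pre-shock of order at most $\bar k$. The state there is $O(\ve)$, and $(A_k)$ is an open condition on the state. We apply Theorem \ref{T:main} at each point, and join the pieces to the classical solution as above. This proves (i).

For nondegenerate data there is exactly one zero $y_\ve$. We have $K_i(y,T_\ve)\ge c\min(1,(y-y_\ve)^2)$ and $h_i(y_\ve,T_\ve)/\ve\to\min N_i$. The uniform bounds of Theorem \ref{T:form} give, at $t=T_\ve$ and for all $z\ne0$,
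\[
\ve^{-1}w_i=-\tfrac13a'|z|^{-2/3}+O(1+|z|^{-1/3}),\qquad\ve^{-1}w_j=O(1)\quad(j\ne i),
\]
with $a'\asymp1$. Pass to the variables $(\ve z,\ve s)$, in which the equation keeps its form. The profile then satisfies \eqref{pre} with $k=1$, $a=a'\ve^{2/3}$, and $C_0$ independent of $\ve$.

By Theorem \ref{T:main}(ii), the shock solution exists in a neighbourhood of fixed size in the new variables. Outside any fixed neighbourhood, the rescaled gradient is uniformly bounded. So the classical solution exists there for a fixed time, and by \eqref{wave} its variation remains $O(\ve)$. Joining the two and rewriting \eqref{est} in the original variables gives (ii). \qed

\section{Applications to gas dynamics}

We first consider the $p$-system
\[
\p_t\tau-\p_xv=0,\qquad\p_tv+\p_xP(\tau)=0,\qquad P'<0<P'',
\]
with $i=2$. Let $c=\sqrt{-P'}$. Then $r_1=-(1,c)^\top/c'$ and $r_2=(1,-c)^\top/c'$, and $(\nabla r_2)r_2=r_1/(2c)$ modulo $r_2$. So $c_1=-1/(48c^2)<0$, and the first field is of type (R).

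Next we consider the full Euler equations of a polytropic gas with adiabatic exponent $\gamma_0>1$,
\begin{equation}\label{euler}
\p_t\rho+\p_x(\rho v)=0,\quad\p_t(\rho v)+\p_x(\rho v^2+P)=0,\quad\p_t\mathcal E+\p_x((\mathcal E+P)v)=0,
\end{equation}
where $\mathcal E=\frac12\rho v^2+P/(\gamma_0-1)$ and $\rho,P>0$. By reflection we may take $i=3$. The second field is of type (L). Also $c_2\ne0$, because the entropy jump across a weak shock is exactly of third order \cite{CF}.

To find the sign of $c_1$, let $c$ be the sound speed, and put $\pi=P_+/P_--1$ and $b=(\gamma_0+1)/(2\gamma_0)$. On the third Hugoniot curve and on the third integral curve, $v_+-v_-$ equals, respectively,
\[
\frac{c_-}{\gamma_0}\,\pi(1+b\pi)^{-1/2}\qquad\text{and}\qquad\frac{c_-}{\gamma_0}\int_0^\pi(1+\pi')^{-b}\,d\pi' .
\]
The first exceeds the second by $\frac{c_-b(5b-4)}{24\gamma_0}\pi^3+O(\pi^4)$. The covector $\ell_1$ is a positive multiple of $dv-dP/(\rho c)$. It annihilates $r_3$, so we may compare the two curves at equal pressure instead of equal $\lambda_3$. A 3-shock has $\pi<0$, and $5b-4=(5-3\gamma_0)/(2\gamma_0)$. By the identity $\ell_1e=c_1+O(J)$ from the proof of Lemma \ref{L:RH}, $c_1$ has the sign of $3\gamma_0-5$. The same threshold is classical for the wave reflected when one shock overtakes another; see \cite{CF}. Theorem \ref{T:main} now gives the following.

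\begin{theorem}\label{T:app}
Consider a pre-shock of order $k\ge2$, formed at time $T$.
\begin{itemize}
\item[(i)] For the $p$-system, and for \eqref{euler} with $\gamma_0<5/3$, exactly one shock issues from it.
\item[(ii)] For \eqref{euler} with $\gamma_0>5/3$, exactly two shocks issue from it, one in each acoustic family. Their strengths are comparable to $(t-T)^{1/(2k)}$ and $(t-T)^{3/(2k-3)}$.
\item[(iii)] For \eqref{euler} with $\gamma_0\ne5/3$, the entropy has a cusp of exact H\"older exponent $3/(2k)$ along the particle path through the blowup point.
\end{itemize}
\end{theorem}

Pre-shocks of every order arise from arbitrarily small smooth data. Indeed, take a 3-simple wave whose initial characteristic speed is a constant plus $\ve\psi(x)$, where $\psi\in C_0^\infty(\R)$ and $\psi'$ has a single global minimum, of order $2k$. Then $K_3=1+\ve t\psi'(y)$, and Theorem \ref{T:form}(a) applies. If $k\ge2$ and $\gamma_0>5/3$, uniqueness shows that this solution has no admissible continuation with only one shock.

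\begin{thebibliography}{99}
\bibitem{CXY} S. Chen, Z. Xin, H. Yin, Formation and construction of shock wave for quasilinear hyperbolic system and its application to inviscid compressible flow, research report, Institute of Mathematical Sciences, Chinese University of Hong Kong.
\end{thebibliography}

\end{document}
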